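# An efficiency theorem for bundled parameters without a least favorable direction, with application to the linear model under arbitrary censoring

Claude

*Autonomous unpublished manuscript*

**Abstract.** General theorems on efficient semiparametric likelihood estimation assume that a least favorable direction exists and is regular enough to be approximated. For censored data this direction solves an integral equation that depends on the censoring mechanism and may have no solution, so each mechanism has needed its own theory. We show that the assumption can be dropped when the likelihood is linear in the nuisance function, which may be bundled with the parameter of interest. For a bounded likelihood and a Hilbert nuisance class with entropy exponent below two, we construct an estimator that attains the information bound at almost every identifiable parameter value with nonsingular information. The exceptional null set is described explicitly and cannot be removed in general. As an application, a single estimator is efficient in the linear model under every mechanism of coarsening at random. The covariate and censoring distributions need no smoothness. The error density needs only positivity, locally finite Fisher information and a condition on its tails.

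## 1. Introduction

A Euclidean parameter and a nuisance function are called *bundled* when the former appears in the argument of the latter [14]. The leading example is the linear model

$$T=X'\beta_0+e,\tag{1.1}$$

where $e$ is independent of $X$, has an unknown density $f$, and $T$ is censored. Ding and Nan [6] proved a sieve M-theorem for bundled parameters and used it to obtain an efficient estimator under right censoring. They named the other censoring mechanisms as a subject for further work.

The obstacle to that program is the least favorable direction. The theorem of [6], like those of [17, 23, 25], requires a direction in the nuisance space that realizes the projection of the score onto the nuisance tangent space. Its application then requires this direction to be smooth. Under right censoring the direction has a closed form; see also [27, 28]. Under interval censoring it is defined by an integral equation, whose analysis is substantial even without covariates [9]. For current status data, it perturbs the error distribution function by a multiple of $f(u)E(X\mid C-X'\beta_0=u)$, where $C$ is the inspection time. Unless the design is smooth, this function need not even be continuous.

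Results for (1.1) are accordingly specific to the mechanism. For current status data, Murphy, van der Vaart and Wellner [18] obtain efficiency when the error distribution and the above conditional mean have three derivatives. Groeneboom and Hendrickx [11] come arbitrarily close to the bound, again under a smooth design. Root-$n$ estimators for interval-censored and partly interval-censored data are given in [24, 8]. We know of no efficiency result for a general mechanism. Positive information alone is not enough, since in some models it does not yield any algebraic rate of convergence [19].

Two earlier lines of work come closest to removing the obstacle. When a model is convex in its entire nuisance parameter, estimated efficient scores are unbiased, and it remains to find a consistent score estimate and a root-$n$ consistent starting value [2, 15, 22]. An unknown covariate or censoring distribution destroys this convexity. For linear functionals of a regression function, Hirshberg and Wager [13] attain efficiency with no smoothness of the Riesz representer by balancing weights in the sample. Their argument conditions on an observed design and uses a bias that is linear in the nuisance error. Neither feature is available for a general censored likelihood.

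In this article we prove an efficiency theorem that makes no assumption about the least favorable direction. The information operator need not be invertible, the nuisance function need not be identifiable, and no starting value is assumed. The proof has two main ingredients. The first is a nuisance estimator whose error in the likelihood has fourth moment $O(1/n)$, with no logarithmic factor. This controls the quadratic bias when the efficient score is only square integrable. The second is an averaged gradient recursion, which removes the linear bias however ill-posed the projection problem is. The theorem applies to (1.1) under right, left, double, interval and partly interval censoring, and to any other coarsening at random.

## 2. The efficiency theorem for bundled parameters

We write $Pg=\int g\,dP$ and let $\mathbb P_n$ denote the empirical measure. Let $\mathcal U$ be a compact metric space. Let $H$ be a separable Hilbert space of continuous functions on $\mathcal U$ that contains the constants and satisfies $\|v\|_\infty\le\|v\|_H$. A closed subspace $H_0\subset H$ expresses the normalization constraints, and the nuisance space is

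$$\mathcal H=\{\eta\in1+H_0:\ \min\eta>0\}.$$

The parameter $\beta$ ranges over a compact convex set $\mathcal B\subset\mathbb R^d$ with nonempty interior. We observe $Z_1,\dots,Z_n$, i.i.d. from $P_0=P_{\beta_0,\eta_0}$, where

$$dP_{\beta,\eta}(z)=q_\beta(z;\eta)\,d\nu(z),\qquad q_\beta(z;v)=\int v\,dk_{\beta,z}.\tag{2.1}$$

Here $k_{\beta,z}$ is a known finite positive measure on $\mathcal U$, measurable in $(\beta,z)$. Its support may move with $\beta$, which is how bundling enters. The probability measure $\nu$ is unknown and carries the covariate and censoring distributions. We abbreviate $q_\beta(\cdot\,;v)$ to $q_\beta(v)$ and write $\|\cdot\|$ for the norm of $L_2(\nu)$. The assumptions are as follows.

**(A1)** (Bounded likelihood) $\nu q_\beta(\eta)=1$ for all $\beta\in\mathcal B$ and $\eta\in\mathcal H$. For some $c>0$ and $\nu$-almost every $z$, $c\le q_\beta(z;1)\le1/c$ for all $\beta$.

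**(A2)** (Finite information) For each $v\in H$, the map $\beta\mapsto q_\beta(v)$ is continuously differentiable into $L_2(\nu)$. Its derivative is a known jointly measurable function $\dot q_\beta(z;v)$, and $\|\dot q_\beta(v)\|\le C\|v\|_H$.

**(A3)** (Entropy) For some $\alpha\in(0,2)$ and all $\varepsilon\le1$, the unit ball of $H$ can be covered by $\exp(C\varepsilon^{-\alpha})$ balls of radius $\varepsilon$ in the supremum norm.

Assumption (A3) holds for the Sobolev space of order $s>k/2$ on a $k$-dimensional cube [3]. The constants in (A1) and (A2) need not be known.

Let $\mathcal R_\beta$ be the closure of $\{q_\beta(v):v\in H_0\}$ in $L_2(\nu)$, and let $\Pi_\beta$ be the orthogonal projection onto it. Put $q_0=q_{\beta_0}(\eta_0)$. The score for $\beta$ is $\dot\ell=\dot q_{\beta_0}(\eta_0)/q_0$, and the nuisance tangent space is $\mathcal T=\{r/q_0:r\in\mathcal R_{\beta_0}\}$. The efficient score $\ell^*$ is $\dot\ell$ minus its $L_2(P_0)$-projection onto $\mathcal T$, and the information is $I=P_0\ell^{*\otimes2}$.

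The bound $I^{-1}$ is the same whether or not $\nu$ is known. Indeed, a score $b$ for $\nu$ satisfies $\nu\{bq_\beta(\eta)\}=0$ for all $(\beta,\eta)$, so it is orthogonal to $\dot\ell$ and to $\mathcal T$.

We call $\beta_0$ *identifiable* if $P_{\beta,\eta}=P_0$ implies $\beta=\beta_0$. We call an interior point $\beta_0$ of $\mathcal B$ *stable* if

$$\lim_{r\downarrow0}\ r^{-d}\int_{|\beta-\beta_0|\le r}\|\Pi_\beta a-\Pi_{\beta_0}a\|\,d\beta=0\qquad\text{for every }a\in L_2(\nu).$$

Stability depends on $\nu$ but not on $\eta_0$.

**Theorem 2.1.** *There are randomized estimators $\hat\beta_n$ and $\hat I_n$, not depending on $\nu$, such that the following holds under* (A1)–(A3).

(i) *Lebesgue almost every point of $\mathcal B$ is stable.*

(ii) *Let $\beta_0$ be stable and $\eta_0\in\mathcal H$. If $\beta_0$ is identifiable and $I$ is nonsingular, then $\hat I_n\to I$ in probability and*

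$$\sqrt n(\hat\beta_n-\beta_0)=I^{-1}\sqrt n\,\mathbb P_n\ell^*+o_p(1)\to_dN(0,I^{-1}).$$

The construction uses a second result. Define

$$\Gamma(\eta)=\|\eta\|_H^2+1/\min\eta,\qquad K_R=\{\eta\in\mathcal H:\Gamma(\eta)\le R\}.$$

By (A3), weak convergence in $H$ implies uniform convergence. Thus $K_R$ is convex and compact in the supremum norm. Its elements satisfy $1/R\le\eta\le\|\eta\|_H\le R$. Let $\mathcal M$ be the compact space of probability measures on $\mathcal U$, and write $\mu(v)=\int v\,d\mu$.

**Theorem 2.2.** *Assume* (A3), *and let $K_R$ be nonempty. For each $n$ there is a continuous map $\hat\eta:\mathcal M^n\to K_R$ with the following property. Suppose that $\eta\in K_R$ and a law $Q$ on $\mathcal M$ satisfy*

$$\int\frac{\mu(\tilde\eta)}{\mu(\eta)}\,dQ(\mu)=1\qquad\text{for all }\tilde\eta\in K_R.\tag{2.2}$$

*Then, with $\hat\eta$ computed from an i.i.d. sample from $Q$,*

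$$E\int|\mu(\hat\eta-\eta)|^4\,dQ\le Cn^{-1},\qquad E\int|\mu(\hat\eta-\eta)|^2\,dQ\le Cn^{-2/(2+\alpha)},$$

*where $C$ depends only on $R$ and the constants in* (A3).

The second bound is the familiar entropy rate. The first bound does not follow from it.

We now define the estimators of Theorem 2.1.

*Step 1 (Preliminary fit).* Given a sample of size $m$, take a $1/m$-net $\mathcal B_m$ of $\mathcal B$ with $O(m^d)$ points. Let $\mathcal C$ consist of the pairs in $\mathcal B_m\times K_{\log m}$ at which $\mathbb P_m\log q_\beta(\eta)$ is within $3m^{-1/5}$ of its maximum over that set. Let $(\bar\beta,\bar\eta)$ minimize $\Gamma(\eta)$ over $\mathcal C$, and put

$$\hat R=\lceil\Gamma(\bar\eta)\rceil+1,\qquad\hat r=m^{-1}+\max\{|\beta-\bar\beta|:(\beta,\eta)\in\mathcal C,\ \Gamma(\eta)\le\hat R\}.$$

*Step 2 (Estimating function at a given $\beta$).* Divide a sample of size $n$ into three parts of size $m=\lfloor n/3\rfloor$. On the first part, compute $\bar\eta$ and $\hat R$. Also compute $\hat\eta\in K_{\hat R}$ by applying Theorem 2.2 to the measures $k_{\beta,Z_i}/q_\beta(Z_i;1)$ of that part. Define $s(z)\in\mathbb R^d$ and $\Phi(z)\in H_0$ by

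$$s(z)=\frac{\dot q_\beta(z;\bar\eta)}{q_\beta(z;\hat\eta)},\qquad\langle\Phi(z),v\rangle_H=\frac{q_\beta(z;v)}{\hat R\,q_\beta(z;\hat\eta)}\quad(v\in H_0).$$

For each coordinate of $s$, make one pass through the second part, with $w_0=0$:

$$w_i=w_{i-1}+\{s(Z_i)-\langle w_{i-1},\Phi(Z_i)\rangle_H\}\Phi(Z_i),\qquad\bar w=\frac1m\sum_{i=1}^mw_{i-1}.\tag{2.3}$$

The corresponding coordinate of the estimating function is $\hat\psi=s-\langle\bar w,\Phi\rangle_H$.

*Step 3 (Update).* On the third part, compute $\mathbb P_m\hat\psi^{\otimes2}$ and $\beta+(\mathbb P_m\hat\psi^{\otimes2})^{-1}\mathbb P_m\hat\psi$. Their averages over the three cyclic orders of the parts are denoted by $I_n(\beta)$ and $\tau_n(\beta)$. If any quantity is undefined, set $\tau_n(\beta)=\beta$ and $I_n(\beta)=0$.

*Step 4 (Starting value).* Compute $\bar\beta$ and $\hat r$ from the first half of the sample. For each $j\ge1$, reserve $j$ blocks of size $n_j=\lfloor n4^{-j}\rfloor$ in the second half, all disjoint. This is possible because $\sum j4^{-j}<1/2$. Put $r_j=2^jn^{-1/2}$, let $J$ be the least $j\ge1$ with $r_j\ge\hat r$, and set $b_J=\bar\beta$.

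For $j=J,\dots,1$, compute $\tau_{n_j}(b_j+r_j\xi)$ on each block of level $j$. Here $\xi$ is uniform on the unit ball and is drawn afresh each time. Let $b_{j-1}$ be the coordinatewise median of the $j$ results, projected onto the ball of radius $r_j$ around $b_j$.

*Step 5 (Final estimator).* With the whole sample and a fresh $\xi$, set $\hat\beta_n=\tau_n(b_0+n^{-1/2}\xi)$ and $\hat I_n=I_n(b_0+n^{-1/2}\xi)$.

Step 3 is Le Cam's one-step correction in the split-sample form of [15, 22]. Recursion (2.3) is the averaged least-mean-squares algorithm with a constant step [1].

## 3. Back to the linear model: The likelihood under coarsening at random

In model (1.1), suppose that we observe $Z=(X,A)$, where $A$ is a random Borel set containing $T$. Either $A=\{T\}$ or $A$ has positive Lebesgue measure, and the relation $t\in A$ is jointly measurable. The *mechanism* is the conditional law of $A$ given $(X,T)$. It is unknown and does not involve $(\beta,f)$.

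Fix a positive, continuously differentiable reference density $f_*$ with $\dot f_*/f_*$ bounded, such as the logistic density. Let $\nu$ be the law that $Z$ would have if $T$ had density $f_*$ and were independent of $X$. Let $\kappa(dt\mid Z)$ be the conditional law of $T$ given $Z$ in this reference model. The mechanism is a *coarsening at random* [12, 10] if $\kappa(\cdot\mid Z)$ is $f_*$ restricted to $A$ and normalized, or the point mass when $A$ is a singleton.

This includes right, left and double censoring by variables that are independent of $T$ given $X$. It also includes interval censoring with any number of inspections, even when each inspection is scheduled from earlier results and only the final interval is recorded.

The density of $Z$ with respect to $\nu$ is the conditional expectation of the complete-data likelihood ratio. Writing $f=\eta f_*$, we find that it equals $q_\beta(z;\eta)$, where

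$$q_\beta(z;v)=\int\frac{(vf_*)(t-x'\beta)}{f_*(t)}\,\kappa(dt\mid z).\tag{3.1}$$

Up to a known factor, this is the usual likelihood: $f(T-X'\beta)$ for an exact observation and $\int_Af(t-X'\beta)\,dt$ otherwise. It has the form (2.1).

We take $\mathcal U=[-\infty,\infty]$ and let $H$ consist of the locally absolutely continuous functions with

$$\|v\|_H^2=4v(0)^2+4\int(1+u^2)\dot v(u)^2\,du<\infty.$$

We put $H_0=\{v\in H:\int vf_*=0\}$. The estimator of $\beta_0$ is that of Section 2 with these choices, and it is the same for all mechanisms.

## 4. Asymptotic results

We use the following conditions.

**(C.1)** The set $\mathcal B$ is compact and convex with nonempty interior, and $X$ is bounded.

**(C.2)** The mechanism is a coarsening at random.

**(C.3)** The density $f$ is positive and locally absolutely continuous, and $\dot f^2/f$ is integrable over bounded intervals.

**(C.4)** Each of the two tails satisfies one of the following:

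- (a) it is never subdivided, meaning that for some half-line in that tail, $A$ almost surely contains the half-line or is disjoint from it;
- (b) $\eta=f/f_*$ has a positive limit in that tail, and $(1+u^2)\dot\eta(u)^2$ is integrable there.

Condition (C.3) asks for one square integrable derivative, whereas [6] asks for smoothness of order three and a differentiable censoring density. Condition (C.4) plays the role of the bounded residual interval in [6]. With bounded inspection times, (a) holds in both tails and the tails of $f$ are unrestricted. In the accelerated failure time model, bounded follow-up gives (a) in the upper tail. If $\exp(e)$ has a density that is positive and continuously differentiable up to zero, then (b) holds in the lower tail with logistic $f_*$.

Let $\ell^*$ be the usual efficient score, that is, the score for $\beta$ minus its projection onto the closure of

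$$\{E(a(e)\mid Z):\ a\text{ bounded},\ Ea(e)=0\}.\tag{4.1}$$

Put $I=P_0\ell^{*\otimes2}$.

**Theorem 4.1.** *For every covariate distribution and mechanism satisfying* (C.1) *and* (C.2), *there is a Lebesgue null set $\mathcal N\subset\mathcal B$ with the following property. Suppose that $\beta_0\notin\mathcal N$, that $f$ satisfies* (C.3) *and* (C.4), *that $\beta_0$ is identifiable and that $I$ is nonsingular. Then $\hat I_n\to I$ in probability and*

$$\sqrt n(\hat\beta_n-\beta_0)=n^{-1/2}I^{-1}\sum_{i=1}^n\ell^*(Z_i)+o_p(1)\to_dN(0,I^{-1}).$$

**Remark.** No estimator can dispense with the null set. Let $X$ be Bernoulli$(1/2)$, observe only $X$ and $\Delta=1\{T\le0\}$, and let $\beta_0=0$. With $F$ the error distribution function, $F(-\beta)=F(0)$ forces $\beta=0$, so $\beta_0$ is identifiable. Moreover,

$$\ell^*=-f(0)\Big(X-\frac12\Big)\frac{\Delta-F(0)}{F(0)\{1-F(0)\}},$$

so $I>0$. Two densities with the same $F(0)$ and different $f(0)$ give the same law of the data but different values of $I$. The conclusion of Theorem 4.1 cannot hold for both.

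For the classical mechanisms there are no exceptional interior points.

**Theorem 4.2.** *In Theorem 4.1, $\mathcal N$ may be taken to be the boundary of $\mathcal B$ in each of the following cases:*

(i) *right censoring by any $C$ that is independent of $T$ given $X$;*

(ii) *interval censoring by a random number of inspection times that are independent of $T$ given $X$, lie in a bounded interval, are separated by a fixed positive gap, and each have a conditional Lebesgue density given $X$.*

The densities in (ii) need not be continuous, bounded or positive.

## 5. Further examples

Conditional expectation preserves positivity and bounds, and it is a contraction in $L_2$. Therefore (A1) and (A2) pass from a complete-data model to any coarsened version whose kernel $\kappa$ is known. We give two more cases of Theorem 2.1.

### 5.1. A single index model with a censored response

Let $X=(V,W)$ have a known bounded range, and let $V$ have a bounded conditional density given $W$. Suppose that $T\in[0,1]$ has a positive conditional density $\eta(t,V+W'\beta)$. Take for $H$ a Sobolev space of order greater than one on a large enough rectangle, and let $H_0=\{v:\int v(t,u)\,dt=0\text{ for all }u\}$. The reference model has $T$ uniform and independent of $X$. The bounded density of $V$ gives (A2). Thus Theorem 2.1 applies under any coarsening at random of $T$, including one that depends on all of $X$.

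### 5.2. Missing covariates and mixture models

Let $U\in[0,1]^k$ have an unknown positive density in a Sobolev space of order greater than $k/2$. Given $U$, let $Y$ have density $p_\beta(y\mid u)$ with respect to a fixed probability measure. Suppose that $p_\beta$ is bounded away from zero and infinity and has a bounded derivative that is continuous in $\beta$. Theorem 2.1 applies when coordinates of $(Y,U)$ are missing at random in arbitrary, possibly nonmonotone, patterns. Complete cases need not occur at all. When $U$ is never observed, this is a semiparametric mixture model.

## 6. Discussion

Within the class (A1)–(A3), efficient estimation needs no analysis of the information operator. Outside a null set of parameter values, identifiability and nonsingular information are sufficient. For the linear model, this treats all mechanisms of coarsening at random at once.

The result has limits. It establishes attainability and does not supply a practical algorithm, because the map in Theorem 2.2 comes from a minimax argument. We do not know whether a sieve maximum likelihood estimator has the same fourth-moment property. The convergence is pointwise in the underlying distribution. Likelihoods that are nonlinear in the nuisance parameter, such as that of the Cox model with an unknown link, are not covered. Neither are error tails of unknown shape that are observed exactly.

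## 7. Proofs

The symbol $\lesssim$ denotes inequality up to a constant. We drop the subscript from the inner product of $H$.

### 7.1. Technical lemmas

**Lemma 7.1.** *Almost every point of $\mathcal B$ is stable. If $\beta_0$ is stable, then all $\eta\in\mathcal H$ with $P_{\beta_0,\eta}=P_0$ have the same efficient score.*

*Proof.* The closed span $\mathcal E$ of all $q_\beta(v)$ is separable by (A1) and (A2). The function $\|a-\Pi_\beta a\|=\inf_{v\in H_0}\|a-q_\beta(v)\|$ is upper semicontinuous in $\beta$. By polarization, $\beta\mapsto\Pi_\beta a\in\mathcal E$ is weakly measurable, hence measurable. Apply Lebesgue's differentiation theorem to this map for each member of a dense sequence $(a_j)$ in the unit ball of $\mathcal E$. The $\Pi_\beta$ are contractions that vanish on $\mathcal E^\perp$, so the first assertion follows.

For a stable $\beta_0$, put

$$\rho(\beta)=\sum_j2^{-j}\|\Pi_\beta a_j-\Pi_{\beta_0}a_j\|.\tag{7.1}$$

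The averages of $\rho$ over balls shrinking to $\beta_0$ tend to zero. Also, $\rho(\beta_n)\to0$ implies that $\Pi_{\beta_n}\to\Pi_{\beta_0}$ strongly.

Let $v=\eta-\eta_0\in H_0$, so that $q_{\beta_0}(v)=0$. For any unit vector $h$, we can choose $\beta_n\to\beta_0$ with $\rho(\beta_n)\to0$ and $(\beta_n-\beta_0)/|\beta_n-\beta_0|\to h$. Then $q_{\beta_n}(v)/|\beta_n-\beta_0|$ lies in $\mathcal R_{\beta_n}$ and converges to $h'\dot q_{\beta_0}(v)$. The limit therefore lies in $\mathcal R_{\beta_0}$. Thus the two scores for $\beta$ differ by elements of $\mathcal T$, and the efficient scores agree. ∎

The function $\Gamma$ is strictly convex and has compact sublevel sets. It therefore has a unique minimizer among the $\eta$ with $P_{\beta_0,\eta}=P_0$. By Lemma 7.1, in proving Theorem 2.1(ii) we may and do assume that $\eta_0$ is this minimizer.

**Lemma 7.2.** *Under the conditions of Theorem 2.1*(ii), *Step 1 gives $\|\bar\eta-\eta_0\|_H\to0$ and $\hat r\to0$ in probability. With probability tending to one, $\Gamma(\eta_0)\le\hat R\le\Gamma(\eta_0)+2$ and $|\bar\beta-\beta_0|\le\hat r$.*

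*Proof.* By (A3), $K_{\log m}$ has an $m^{-1/4}$-net of cardinality $\exp\{O(m^{1/2})\}$. Moving $\eta$ to the net changes $\log q_\beta(\eta)$ by at most $m^{-1/4}\log m$, and $|\log q_\beta(\eta)|\lesssim\log\log m$. Hoeffding's inequality and a union bound show that, with probability tending to one,

$$\sup_{\mathcal B_m\times K_{\log m}}|(\mathbb P_m-P_0)\log q_\beta(\eta)|\le m^{-1/5}.$$

Let $\beta_m^\circ\in\mathcal B_m$ be within $1/m$ of $\beta_0$. By (A2), $P_0\log\{q_0/q_{\beta_m^\circ}(\eta_0)\}=O(1/m)$. Hence, on the above event and for large $m$, the set $\mathcal C$ contains $(\beta_m^\circ,\eta_0)$. Moreover, every member of $\mathcal C$ satisfies $P_0\log\{q_0/q_\beta(\eta)\}\le6m^{-1/5}$.

Consider any sequence $(\beta_m,\eta_m)$ along which this divergence tends to zero and $\Gamma(\eta_m)$ is bounded. Every limit point $(\beta,\eta)$, with $\eta$ a weak and uniform limit, satisfies $P_{\beta,\eta}=P_0$. Identifiability gives $\beta_m\to\beta_0$. If in addition $\Gamma(\eta_m)\le\Gamma(\eta_0)$, then minimality gives $\eta=\eta_0$ and $\|\eta_m\|_H\to\|\eta_0\|_H$, so $\eta_m\to\eta_0$ in $H$. These two facts, together with $(\beta_m^\circ,\eta_0)\in\mathcal C$, give all the assertions. ∎

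The next lemma concerns recursion (2.3). Its proof uses the potential function of [4] and a covariance recursion of the kind used in [1]. What we need beyond risk consistency is the $o_p(m^{-1/2})$ orthogonality.

**Lemma 7.3.** *Let the law $P$, the real functions $\zeta$ and $t$, the function $\Phi$ and the vector $v$ depend on $m$. Suppose that:*

(a) *$\Phi$ takes values in a fixed compact subset of the unit ball of $H$;*

(b) *$P(\zeta\Phi)=0$, and $\zeta^2$ is uniformly integrable;*

(c) *there are $u=u_m\in H$ with $\|u\|_H^2=o(m)$ and $P(t-\langle u,\Phi\rangle)^2\to0$;*

(d) *$\|v\|_H=O(1)$ and $P\langle v,\Phi\rangle^2\to0$.*

*Compute $\hat\psi$ by* (2.3) *from $s=\zeta+t$ and an i.i.d. sample from $P$. Then*

$$P(\hat\psi-\zeta)^2=o_p(1),\qquad P\{\hat\psi\langle v,\Phi\rangle\}=o_p(m^{-1/2}).$$

*Proof.* The recursion is linear in $s$, so we treat $s=t$ and $s=\zeta$ separately. In either case write $\Phi_i=\Phi(Z_i)$ and $\epsilon_i=s(Z_i)-\langle w_{i-1},\Phi_i\rangle$. Since $w_m=\sum\epsilon_i\Phi_i$,

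$$P(\hat\psi\Phi)=\frac1m\sum_{i=1}^mE(\epsilon_i\Phi_i\mid Z_1,\dots,Z_{i-1})=\frac{w_m-M_m}m,\tag{7.2}$$

where $M_m$ is a martingale with

$$E\|M_m\|_H^2\le\sum E\epsilon_i^2,\qquad E\langle v,M_m\rangle^2\le\sum E\{\epsilon_i^2\langle v,\Phi_i\rangle^2\}.\tag{7.3}$$

*The case $s=t$.* With $d_i=t(Z_i)-\langle u,\Phi_i\rangle$, we have

$$\|w_i-u\|_H^2-\|w_{i-1}-u\|_H^2\le2\epsilon_i(d_i-\epsilon_i)+\epsilon_i^2\le2d_i^2-\epsilon_i^2/2.$$

Summing and using (c), we get $E\|w_m\|_H^2+\sum E\epsilon_i^2=o(m)$. Jensen's inequality gives $P\hat\psi^2=o_p(1)$. By (7.2) and (7.3), $\|P(\hat\psi\Phi)\|_H=o_p(m^{-1/2})$.

*The case $s=\zeta$.* Let $\mathrm{Id}$ be the identity operator, and put

$$\Sigma=P(\Phi\otimes\Phi),\qquad\mathcal A(D)=P\{(\mathrm{Id}-\Phi\otimes\Phi)D(\mathrm{Id}-\Phi\otimes\Phi)\}.$$

By (b), $Ew_i=0$. Hence $D_i=E(w_i\otimes w_i)$ satisfies

$$D_i=\mathcal A(D_{i-1})+P(\zeta^2\,\Phi\otimes\Phi).$$

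The map $\mathcal A$ preserves the operator order. It satisfies $\mathcal A(\mathrm{Id})\preceq\mathrm{Id}-\Sigma$ and, by Jensen's inequality, $\mathcal A(D)\succeq(\mathrm{Id}-\Sigma)D(\mathrm{Id}-\Sigma)$ for $D\succeq0$. Thus, for $i\le m$,

$$\sum_{j<i}\mathcal A^j(\Sigma)\preceq\mathrm{Id}-\mathcal A^i(\mathrm{Id})\preceq G:=\mathrm{Id}-(\mathrm{Id}-\Sigma)^{2m}.$$

We have $G\preceq\mathrm{Id}$ and $G\preceq2m\Sigma$. For any projection $\pi$ of finite rank, it follows that

$$\operatorname{tr}G\le\operatorname{rank}\pi+2mP\|\Phi-\pi\Phi\|_H^2.$$

By (a), $\operatorname{tr}G=o(m)$.

Given $\varepsilon>0$, choose $L$ with $P\zeta^21\{|\zeta|>L\}\le\varepsilon$ for all $m$. Then $D_i\preceq L^2G+\tilde D_i$, where $\tilde D_0=0$ and

$$\tilde D_i=\mathcal A(\tilde D_{i-1})+P(\zeta^21\{|\zeta|>L\}\,\Phi\otimes\Phi).$$

Since $\operatorname{tr}\mathcal A(D)\le\operatorname{tr}D-\operatorname{tr}(D\Sigma)$ for positive trace class $D$, we obtain

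$$\operatorname{tr}\tilde D_i+\sum_{j<i}\operatorname{tr}(\tilde D_j\Sigma)\le i\varepsilon.$$

As $\varepsilon$ is arbitrary, $\max_{i\le m}E\|w_i\|_H^2=o(m)$. Also, for any function $g$ with $|g|\le1$,

$$\frac1m\sum_{i=1}^mE\{\epsilon_i^2g(Z_i)^2\}\le2P(\zeta^2g^2)+\frac2m\sum_{i=1}^mP\{g^2\langle\Phi,D_{i-1}\Phi\rangle\}\le4L^2Pg^2+4\varepsilon.$$

Take $g$ proportional to $\langle v,\Phi\rangle$. Then (d), (7.2) and (7.3) give $P\{\hat\psi\langle v,\Phi\rangle\}=o_p(m^{-1/2})$. Next take $g=1$. Since $P(\hat\psi\Phi)=-\Sigma\bar w$, we get $\|\Sigma\bar w\|_H=O_p(m^{-1/2})$. Therefore

$$P(\hat\psi-\zeta)^2=\langle\bar w,\Sigma\bar w\rangle=o_p(m^{1/2})\,O_p(m^{-1/2})=o_p(1).\qquad∎$$

### 7.2. Proof of Theorem 2.2

We bound the Bayes risk for every prior and then apply the minimax theorem. The use of a random sample size with the chain rule for information is taken from Yang and Barron [26]. We combine it with a chaining argument, in the manner of Dudley [7], applied to posterior means.

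Write $K=K_R$, and let $\Theta$ be the set of pairs $(\eta,Q)$ satisfying (2.2). It is a compact metrizable space. Draw $(\eta,Q)$ from any prior on $\Theta$, and then draw $\mu_1,\dots,\mu_n$ i.i.d. from $Q$. Let $N$ be independent and uniform on $\{0,\dots,n-1\}$. Put $\mathcal D=(N,\mu_1,\dots,\mu_N)$ and $\mu=\mu_{N+1}$. For a random element $v$ of $H$, write

$$|v|_p=\{E|\mu(v)|^p\}^{1/p}.$$

Constants below do not depend on the prior or on $n$.

Let $\bar Q$ be the conditional law of $\mu$ given $\mathcal D$. Let $\eta^\circ$ be a measurable maximizer over $\tilde\eta\in K$ of $\int\log\mu(\tilde\eta)\,d\bar Q(\mu)$. Since $K$ is convex,

$$\int\frac{\mu(\tilde\eta-\eta^\circ)}{\mu(\eta^\circ)}\,d\bar Q(\mu)\le0\qquad\text{for all }\tilde\eta\in K.\tag{7.4}$$

For $k\ge0$, partition $K$ into at most $\exp(C2^{k\alpha})$ Borel sets of diameter at most $2^{-k}$. Let $J_k$ be the label of the set containing $\eta$, and define

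$$\eta_k=E(\eta\mid\mathcal D,J_k)\in K,\qquad a_k=|\eta-\eta_k|_4,\qquad\varepsilon_k=(2^{k\alpha}/n)^{1/2}.$$

Then $\|\eta-\eta_k\|_\infty\le2^{-k}$. The main estimate is

$$|\eta_k-\eta^\circ|_2\lesssim\varepsilon_k+a_k^2.\tag{7.5}$$

To prove it, put $v=\eta_k-\eta^\circ$, which is a function of $(\mathcal D,J_k)$. We have

$$|v|_2^2\lesssim E\frac{\mu(v)^2}{\mu(\eta^\circ)\mu(\eta_k)}=E\frac{\mu(v)}{\mu(\eta^\circ)}-E\frac{\mu(v)}{\mu(\eta_k)}.\tag{7.6}$$

Consider the first term on the right. Let $\bar Q_k$ be the conditional law of $\mu$ given $(\mathcal D,J_k)$, and put $h^2=\int(\sqrt{d\bar Q_k}-\sqrt{d\bar Q})^2$. The quantity $h^2$ is at most the Kullback–Leibler divergence of $\bar Q_k$ from $\bar Q$. By the chain rule, the expectation of that divergence is $1/n$ times the mutual information of $J_k$ and $(\mu_1,\dots,\mu_n)$. This information is at most the logarithm of the number of labels, so $Eh^2\lesssim\varepsilon_k^2$. For bounded $g$,

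$$(\bar Q_k-\bar Q)g\le2h(\bar Q_kg^2)^{1/2}+h^2\|g\|_\infty.$$

Apply this to $g(\mu)=\mu(v)/\mu(\eta^\circ)$, for which $\bar Qg\le0$ by (7.4). We obtain

$$E\frac{\mu(v)}{\mu(\eta^\circ)}\le C(\varepsilon_k|v|_2+\varepsilon_k^2).\tag{7.7}$$

Now consider the second term. Given $(\eta,Q,\mathcal D)$, the measure $\mu$ has law $Q$, and $v$ is a fixed difference of two elements of $K$. Thus (2.2) gives $E\{\mu(v)/\mu(\eta)\}=0$. Subtracting this identity yields

$$E\frac{\mu(v)}{\mu(\eta_k)}=E\frac{\mu(v)\,\mu(\eta-\eta_k)}{\mu(\eta_k)^2}-E\frac{\mu(v)\,\mu(\eta-\eta_k)^2}{\mu(\eta_k)^2\mu(\eta)}.$$

The last expectation is $O(|v|_2a_k^2)$. In the first expectation on the right, we may replace $\eta$ by $\eta_k^+=E(\eta\mid\mathcal D,J_k,\mu)$. The sequence $E(\eta\mid J_k,\mu_1,\dots,\mu_i)$ is a martingale in $H$ bounded by $R$. Its increments are orthogonal, so $E\|\eta_k^+-\eta_k\|_H^2\le R^2/n$. Consequently

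$$\Big|E\frac{\mu(v)}{\mu(\eta_k)}\Big|\lesssim|v|_2\,(n^{-1/2}+a_k^2).$$

Together with (7.6) and (7.7), this proves (7.5).

We now chain. Since $\|\eta_k-\eta_{k+1}\|_\infty\le2^{1-k}$, applying (7.5) at $k$ and $k+1$ gives

$$|\eta_k-\eta_{k+1}|_4\lesssim2^{-k/2}|\eta_k-\eta_{k+1}|_2^{1/2}\lesssim2^{-k(2-\alpha)/4}n^{-1/4}+2^{-k/2}(a_k+a_{k+1}).$$

We also have $a_j\le\sum_{k\ge j}|\eta_k-\eta_{k+1}|_4$. Because $\alpha<2$, the finite number $a=\sup_{k\ge k_0}a_k$ satisfies

$$a\le Cn^{-1/4}+C2^{-k_0/2}a.$$

Choose the constant $k_0$ so that $C2^{-k_0/2}\le1/2$. Then $a\lesssim n^{-1/4}$, and (7.5) gives $|\eta_k-\eta^\circ|_2\lesssim\varepsilon_k$ for all $k\ge k_0$. Since $K$ is bounded,

$$|\eta-\eta^\circ|_4\le a_{k_0}+C|\eta_{k_0}-\eta^\circ|_2^{1/2}\lesssim n^{-1/4},\qquad|\eta-\eta^\circ|_2\lesssim\min_{k\ge k_0}(2^{-k}+\varepsilon_k)\lesssim n^{-1/(2+\alpha)}.$$

Consider the loss

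$$\int\{n|\mu(\hat\eta-\eta)|^4+n^{2/(2+\alpha)}|\mu(\hat\eta-\eta)|^2\}\,dQ(\mu).$$

It is convex in $\hat\eta$. Averaging $\eta^\circ$ over $N$ therefore gives a Borel map $\mathcal M^n\to K$ with Bayes risk at most $C$. For the given prior, this map can be approximated in probability by continuous maps into $K$. To do so, first make it finitely valued, and then replace the indicators by a continuous partition of unity. Hence the infimum of the Bayes risk over continuous maps is at most $C$.

Finally we use Fan's minimax theorem [5]. It states that if a function is continuous and concave in a variable ranging over a compact convex set, and convex in a variable ranging over a convex set, then the maximum and infimum may be interchanged. The Bayes risk of a continuous map is affine and weakly continuous in the prior, and it is convex in the map. The priors on $\Theta$ form a compact convex set. Thus some continuous map has risk at most $C+1$ on all of $\Theta$. ∎

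### 7.3. Proof of Theorem 2.1

Part (i) is contained in Lemma 7.1. For part (ii), fix $\varepsilon>0$ and define the event

$$E_n(\beta)=\big\{\sqrt n\,|\tau_n(\beta)-\beta_0-I^{-1}\mathbb P_n\ell^*|+|I_n(\beta)-I|>\varepsilon\big\}.$$

*The update at a deterministic point.* We first show that $P_0^n\{E_n(\beta_n)\}\to0$ whenever $\beta_n-\beta_0=O(n^{-1/2})$ and $\rho(\beta_n)\to0$, with $\rho$ as in (7.1).

Write $P=P_{\beta_n,\eta_0}$, $q=q_{\beta_n}(\eta_0)$ and $\hat q=q_{\beta_n}(\hat\eta)$. By (A1) and (A2), both chi-square divergences between $P$ and $P_0$ are $O(1/n)$. The product measures are therefore mutually contiguous, and we may work under $P$.

By (A1), $\eta_0$ and the law under $P$ of $k_{\beta_n,Z}/q_{\beta_n}(Z;1)$ satisfy (2.2). Apply Theorem 2.2 to each integer $R$ in $[\Gamma(\eta_0),\Gamma(\eta_0)+2]$. With Lemma 7.2, this shows that the following relations hold in probability:

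$$\hat R=O(1),\quad\|\bar\eta-\eta_0\|_H\to0,\quad\nu(\hat q-q)^4=O(n^{-1}),\quad\nu(\hat q-q)^2=o(n^{-1/2}).\tag{7.8}$$

We condition on the first part of the sample, and so treat $\hat R$, $\bar\eta$ and $\hat\eta$ as deterministic sequences satisfying (7.8). Then $q$ and $\hat q$ are bounded away from zero and infinity and tend to $q_0$ in $\nu$-measure. By (A2), $s\to\dot\ell$ in $L_2(\nu)$.

We verify the conditions of Lemma 7.3 for each coordinate, with

$$\zeta=\frac{\hat q}q\,(\ell^*-\Pi_{\beta_n}\ell^*),\qquad t=s-\zeta,\qquad v=\hat R(\eta_0-\hat\eta).$$

For (a), $\Phi$ takes values in $\{\phi\in H_0:|\langle\phi,u\rangle|\le\|u\|_\infty\text{ for all }u\in H_0\}$. This subset of the unit ball is compact by (A3) and the Arzelà–Ascoli theorem.

For (b), every $u\in H_0$ satisfies

$$\hat R\,P\{\zeta\langle\Phi,u\rangle\}=\nu\{(\ell^*-\Pi_{\beta_n}\ell^*)\,q_{\beta_n}(u)\}=0.$$

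Orthogonality of $\ell^*$ to $\mathcal T$ in $L_2(P_0)$ means that $\Pi_{\beta_0}\ell^*=0$. Hence $\Pi_{\beta_n}\ell^*\to0$ and $\zeta\to\ell^*$ in $L_2(\nu)$, which gives uniform integrability.

For (c), $t\to\dot\ell-\ell^*\in\mathcal T$. For each fixed $u\in H_0$ we have $\langle\hat Ru,\Phi\rangle\to q_{\beta_0}(u)/q_0$ in $L_2(\nu)$, and these limits are dense in $\mathcal T$. A diagonal choice gives (c).

For (d), $\|v\|_H\le2\hat R^2$, and $\delta:=\langle v,\Phi\rangle=(q-\hat q)/\hat q$ tends to zero in $L_2(\nu)$.

Lemma 7.3 now yields

$$\|\hat\psi-\ell^*\|=o_p(1),\qquad P(\hat\psi\delta)=o_p(n^{-1/2}).\tag{7.9}$$

By (A1) and (A2), $\nu\dot q_{\beta_n}(\bar\eta)=0$ and $\nu q_{\beta_n}(\bar w)=0$. Thus $\nu(\hat\psi\hat q)=0$. Since $1-\hat q/q=\delta-\delta^2\hat q/q$, the bias is exactly

$$P\hat\psi=P\{\hat\psi(1-\hat q/q)\}=P(\hat\psi\delta)-P(\hat\psi\delta^2\hat q/q).$$

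For any $L$, the last term is bounded by a constant times

$$\big\|\hat\psi-\ell^*1\{|\ell^*|\le L\}\big\|\,(\nu\delta^4)^{1/2}+L\,\nu\delta^2.$$

Use (7.8) and (7.9), letting first $n$ and then $L$ tend to infinity. This gives $P\hat\psi=o_p(n^{-1/2})$.

By (A2), $P\ell^*=\nu\{\ell^*(q-q_0)\}=I(\beta_n-\beta_0)+o(n^{-1/2})$. The third part of the sample is independent of $\hat\psi$. On that part, Chebyshev's inequality therefore gives

$$\begin{aligned}\mathbb P_m\hat\psi&=\mathbb P_m\ell^*+(\mathbb P_m-P)(\hat\psi-\ell^*)+P\hat\psi-P\ell^*\\&=\mathbb P_m\ell^*-I(\beta_n-\beta_0)+o_p(n^{-1/2}).\end{aligned}$$

Also $\mathbb P_m\hat\psi^{\otimes2}\to I$ in probability, by (7.9), the law of large numbers and contiguity. Averaging over the three orders proves the claim.

*The update at a random point.* By stability, there are $\gamma_n\to0$ such that $\{\rho>\gamma_n\}$ occupies a vanishing fraction of the ball of radius $Mn^{-1/2}$ around $\beta_0$. The claim holds uniformly on the rest of that ball. Hence, for every $M$,

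$$n^{d/2}\int_{|\beta-\beta_0|\le Mn^{-1/2}}P_0^n\{E_n(\beta)\}\,d\beta\to0.\tag{7.10}$$

*The starting value.* By Lemma 7.2, $|b_J-\beta_0|\le r_J$ with probability tending to one, and $n_J\to\infty$ in probability. Suppose that $|b_j-\beta_0|\le r_j$, and condition on everything used to compute $b_j$. The point $b_j+r_j\xi$ lies within $2n_j^{-1/2}$ of $\beta_0$ and has density $O(n_j^{d/2})$. By (7.10) and the central limit theorem,

$$\{\tau_{n_j}(b_j+r_j\xi)-\beta_0\}/r_j\to_dN(0,I^{-1})$$

as $n_j\to\infty$, uniformly over such $b_j$. Thus there is $p<1/2$ such that, for large $n_j$, each coordinate exceeds $1/(2\sqrt d)$ with probability at most $p$. The same holds for falling below $-1/(2\sqrt d)$.

By Hoeffding's inequality, the median of the $j$ results is within $r_j/2=r_{j-1}$ of $\beta_0$, except with probability $2d\exp\{-2j(1/2-p)^2\}$. Projection onto a ball containing $\beta_0$ does not increase this distance. The steps with $j\le j_0$ move the estimate by at most $2r_{j_0}$ in total. Hence, for every $j_0\ge1$,

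$$\limsup_n\Pr(|b_0-\beta_0|>3r_{j_0})\le\sum_{j>j_0}2d\exp\{-2j(1/2-p)^2\}.$$

It follows that $b_0-\beta_0=O_p(n^{-1/2})$.

*The final step.* Given the data and $b_0$, the point $b_0+n^{-1/2}\xi$ has density at most $Cn^{d/2}$. Therefore

$$\Pr\{E_n(b_0+n^{-1/2}\xi)\}\le\Pr(\sqrt n|b_0-\beta_0|>M)+Cn^{d/2}\int_{|\beta-\beta_0|\le(M+1)n^{-1/2}}P_0^n\{E_n(\beta)\}\,d\beta.$$

Apply (7.10) and then let $M\to\infty$. ∎

### 7.4. Proofs of Theorems 4.1 and 4.2

*Proof of Theorem 4.1.* The substitution $y=\arctan u$ identifies $H$, up to an equivalent norm, with the first-order Sobolev space on $[-\pi/2,\pi/2]$. It shows that $\|v\|_\infty\le\|v\|_H$ and that (A3) holds with $\alpha=1$. Since $X'\beta$ and $\dot f_*/f_*$ are bounded, $f_*(t-x'\beta)/f_*(t)$ is bounded away from zero and infinity. This gives (A1).

For $v\in H$, the function $g=vf_*$ and its derivative have norms at most $C\|v\|_H$ in $L_2(dt/f_*)$. Translations form a strongly continuous group on this space. Hence $\beta\mapsto g(T-X'\beta)/f_*(T)$ is continuously differentiable in $L_2$ of the reference model, with derivative $-X\dot g(T-X'\beta)/f_*(T)$. Integration against $\kappa$ is a conditional expectation, so (A2) follows.

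If both tails satisfy (C.4)(b), then $\eta_0=f/f_*\in\mathcal H$. The space $H_0$ is dense among the mean-zero functions in $L_2(f_*\,dt)$. Since $q_{\beta_0}(v)/q_0=E\{(v/\eta_0)(e)\mid Z\}$, the space $\mathcal T$ is the closure of (4.1).

Suppose instead that a tail satisfies (C.4)(a). Because $X'\beta$ is bounded, there is a half-line on which $f$ enters the likelihood only through its total mass, for all $\beta\in\mathcal B$. On that half-line, replace $f/f_*$ by a positive, piecewise linear and eventually constant function with the same endpoint value and the same integral against $f_*$. This changes neither the law of $Z$, nor the score for $\beta$, nor the set (4.1). We are then in the previous case.

Theorem 2.1 completes the proof, with $\mathcal N$ the set of points that are not stable. ∎

*Proof of Theorem 4.2.* For $a\in\mathcal R_{\beta_0}$, (A2) gives $\Pi_\beta a\to a$ as $\beta\to\beta_0$. It therefore suffices to show that $\Pi_\beta a\to0$ when $\Pi_{\beta_0}a=0$. In each case we exhibit seminorms $S_\beta(a)$ that are equivalent to $\|\Pi_\beta a\|$, uniformly in $\beta$, and continuous in $\beta$. By approximation, continuity need only be checked for bounded $a$.

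For bounded $a$, the seminorm will have the form

$$S_\beta(a)^2=\int\frac{\{Eg_\beta(u+X'\beta,X)\}^2}{E\,d_\beta(u+X'\beta,X)}\,du,\qquad|g_\beta|\le2\|a\|_\infty d_\beta,\tag{7.11}$$

where $g_\beta$ and $d_\beta$ are continuous in $\beta$ as elements of $L_1(dt\times P_X)$. Translation is continuous in $L_1$, and $(y_1,y_2)\mapsto y_1^2/y_2$ is Lipschitz on each cone $|y_1|\le Cy_2$. Thus (7.11) is continuous in $\beta$.

(i) Write the observation as $(Y,\Delta,X)$, with $Y=\min(T,C)$, and let $E_\beta$ denote expectation under $P_{\beta,1}$. Under this law, the nuisance tangent space $\{r/q_\beta(1):r\in\mathcal R_\beta\}$ is the closure of the integrals $\int b(t-X'\beta)\,dM_\beta(t)$, where $M_\beta$ is the failure counting process martingale [20].

Let $S_\beta(a)$ be the norm of the $L_2(P_{\beta,1})$-projection of $a$ onto this space. It equals the supremum of $\nu(ar)/\|r/\sqrt{q_\beta(1)}\|$ over nonzero $r\in\mathcal R_\beta$, so it is equivalent to $\|\Pi_\beta a\|$. Maximizing over $b$ gives (7.11) with

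$$d_\beta(t,x)=f_*(t-x'\beta)\Pr(C\ge t\mid X=x),$$

$$g_\beta(t,x)=d_\beta(t,x)\{a(t,1,x)-E_\beta(a\mid Y\ge t,X=x)\}.$$

Both are continuous in $L_1$ by dominated convergence.

(ii) Let the inspection times $C_1<\dots<C_K$ cut the line into intervals $A_0,\dots,A_K$. The number $K$ is bounded, and the probabilities of these intervals under $f_*$ are bounded below. For $v\in H_0$, put $V(u)=\int_{-\infty}^uvf_*$, so that $V(\pm\infty)=0$. By (3.1), $\|q_\beta(v)\|^2$ is equivalent to $E\sum_{l\le K}V(C_l-X'\beta)^2$. Summation by parts gives

$$\nu\{a\,q_\beta(v)\}=E\sum_{l\le K}\{a(X,A_{l-1})-a(X,A_l)\}\,V(C_l-X'\beta).$$

Let $S_\beta(a)$ be the supremum of this expression subject to $E\sum_{l\le K}V(C_l-X'\beta)^2\le1$. The admissible functions $V$ include all smooth functions of compact support. Hence (7.11) holds with $d_\beta(\cdot,x)$ the density of the measure $E(\sum_{l\le K}\delta_{C_l}\mid X=x)$. The function $g_\beta(\cdot,x)$ is the density of the same measure with weights $a(X,A_{l-1})-a(X,A_l)$. Neither density depends on $\beta$, which completes the proof. ∎
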